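\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\begin{center}
{\large\bf On the dispersionless Davey-Stewartson hierarchy: hyperbolicity, Cauchy problem and semiclassical limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dDS (dispersionless Davey-Stewartson) hierarchy is known as a family of formally compatible PDEs. We study its defocusing DS-II real form on the plane and on flat tori. All its flows turn out to be symmetric hyperbolic, with one constant symmetrizer and with vacuum allowed, and hence locally well-posed in Sobolev spaces. We then prove that each flow is the semiclassical limit of the corresponding flow of the DS hierarchy. For smooth WKB data, the wave function has a complete asymptotic expansion in every Sobolev norm as long as the dispersionless solution stays smooth. Earlier, the WKB approximation had been justified for the lowest flow, analytic data and short times.
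\end{abstract}

\section{Introduction}
The system of Davey and Stewartson \cite{DS} governs the modulation of surface waves in two horizontal directions, and its integrable cases are basic soliton equations in $(2+1)$ dimensions. With $z=x_1+ix_2$, $\partial=\partial_z$, $\db=\partial_{\bar z}$ and a parameter $\ep>0$, the defocusing DS-II system reads
\begin{equation}\label{DS}
i\ep q_t+\ep^2(\partial^2+\db^2)q-2q\,(\Pi+\bar\Pi)|q|^2=0,\qquad \Pi=\partial\db^{-1}.
\end{equation}
It is the first nonlinear member of the DS hierarchy \cite{K00,Tai,YL}. Putting $q=\sqrt\rho\,e^{iS/\ep}$ and discarding the terms with $\ep$, one obtains the dDS system
\begin{equation}\label{dDS}
\rho_t+4\re\partial(\rho\,\partial S)=0,\qquad S_t+2\re\big((\partial S)^2+2\Pi\rho\big)=0 .
\end{equation}

This system and its hierarchy were introduced by Konopelchenko \cite{K07}. Yi \cite{Y1,Y2} built the hierarchy from two eigenfunctions $\Phi,\hat\Phi$ of a Hamiltonian vector field and gave its Zakharov-Shabat, twistor and Lax-Sato forms. The tau function and the Riemann-Hilbert problem were treated in \cite{YHTX}. These works describe the algebraic structure. They do not address whether the flows can be solved from prescribed initial data, or whether their solutions approximate those of the DS hierarchy.

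The two questions have been considered for the lowest flow. Klein and Roidot \cite{KR} compared (\ref{DS}) and (\ref{dDS}) numerically. Assainova, Klein, McLaughlin and Miller \cite{AKMM} stated the expectation that (\ref{dDS}) approximates (\ref{DS}), provided (\ref{dDS}) is locally well-posed. The closest rigorous result is that of Carles and Gallo \cite{CG}. They treat a wide class of non-elliptic Schr\"odinger equations, including (\ref{DS}), whose limit systems are in general not hyperbolic. They therefore assume analytic data and obtain the WKB approximation for a short time. In $(1+1)$ dimensions, Jin, Levermore and McLaughlin \cite{JLM} found the weak limit of the whole defocusing NLS hierarchy by inverse scattering, and Wegner \cite{W} recently treated the long-wave limit of that hierarchy. We know of no result on the semiclassical limit of the higher DS flows.

In this paper both questions are answered for every flow of the defocusing hierarchy. Theorem 1 gives local well-posedness in Sobolev spaces and turns the formal compatibility of \cite{Y2} into the commutation of actual flows. Theorem 2 gives the WKB expansion to all orders, for smooth data which may vanish anywhere, on every compact subinterval of the lifespan of the dispersionless solution. To our knowledge both are new already for (\ref{DS}) and (\ref{dDS}).

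The main difficulty is that the $n$-th DS flow has dispersion of order $n$ and nested nonlocal coefficients, so that the usual energy estimate loses derivatives. We overcome it by using the commutativity of the flows. A pseudodifferential involution adapted to the second flow is automatically preserved by all the others, and it gives an almost conserved norm for each linearized flow. Three ingredients are borrowed: the complex amplitude of Grenier \cite{G}, the use of a linearized energy around a high order WKB state (see for instance \cite{CR}), and the recursive construction of almost invariant subspaces from adiabatic theory \cite{NS}.

The paper proceeds as follows: first, we write the two hierarchies in a common form; second, we solve the Cauchy problem for the dDS hierarchy; third, we prove the semiclassical limit and close with examples.

\section{The dispersionless Davey-Stewartson hierarchy and its dispersive counterpart}
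The space variable ranges over $\mathbb C$ or a flat torus. We write $\|\cdot\|$ for the $L^2$ norm and $H^\infty=\bigcap_sH^s$. The symbols of $\partial,\db,\Pi$ are $\omega=\frac12(i\xi_1+\xi_2)$, $-\bar\omega$ and $\varpi=-\omega/\bar\omega$, with $\varpi(0)=0$. Thus
\begin{equation}\label{om}
\omega^2=-\varpi|\omega|^2 .
\end{equation}
The operator $\Pi$ is bounded on $H^s$ and on $L^p$ $(1<p<\infty)$, and $\int f\,\Pi g=\int g\,\Pi f$. If an operator has symbol $\sigma(\xi)$, its complex conjugate has symbol $\overline{\sigma(-\xi)}$.

An \emph{expression} is a function built from given fields by finitely many linear combinations, products, derivatives and applications of $\Pi,\bar\Pi$. Its value at a point is a polynomial function of the fields. Hence a nonzero factor may be cancelled from an identity between expressions. Series in $1/k$ are formal, and $\res$ denotes the coefficient of $k^{-1}$. Throughout, $h(k)=\sum_{j=1}^nc_jk^j$ is a complex polynomial of degree $n\ge2$.

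\head{Definition 1.} For a complex amplitude $a$ and a real phase $S$, put $\rho=|a|^2$ and define the series $\lambda(k)$ and the functions $F,G$ by
\begin{equation}\label{lam}
\lambda=k-i\partial S+\Pi\Big(\frac\rho\lambda\Big),\qquad F=\res\frac{h\lambda_k}{\lambda},\qquad G=\res\frac{h\lambda_k}{\lambda^2}.
\end{equation}
The dDS flow associated with $h$ is
\begin{equation}\label{dflow}
a_t=G\partial a+\bar G\db a+a\re\partial G,\qquad S_t=2\im F .
\end{equation}
In particular $\rho_t=2\re\partial(\rho G)$.

\head{Remark 1:} This is the hierarchy of \cite{Y2} in the real form $\hat z=\bar z$, $u=\rho$, $v=-i\db S$. Indeed, (\ref{lam}) gives $\db\lambda=\partial(v+u/\lambda)$. So the inverse series $k=\Phi(\lambda)$ is annihilated by $\partial_{\hat z}-\{v+u/\lambda,\cdot\}$, and so is $\hat\Phi(\lambda)=\overline{\Phi(\rho/\bar\lambda)}$. The functions $F$ and $G$ are the coefficients of $\lambda^0$ and $\lambda^1$ in $h(\Phi)$. By Proposition 1 of \cite{Y2}, the equations for $\rho$ and $S$ form the flow with Hamiltonian $\sum_j\big(c_j(\Phi^j)_{>0}+\bar c_j(\hat\Phi^j)_{\le0}\big)$. The complex span of these Hamiltonians contains every $H_{mn}$ of \cite{Y2}.

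\head{Definition 2.} Define series $\gamma,p,B,m,A$ by the recursions
\begin{equation}\label{ric}
\begin{aligned}
(p+\ep\partial)\gamma&=\bar a, & p&=k-i\partial S+\Pi(a\gamma),\\
(p-\ep\partial)B&=am, & m&=1-\Pi(\gamma B),\qquad A=\gamma m,
\end{aligned}
\end{equation}
and put $Y(a,S)=\res hB-\overline{\res hA}$ and $\mathcal J(a,S)=\res h\gamma B$. The DS flow associated with $h$ is
\begin{equation}\label{flow}
q_t=X_h(q):=\ep^{-1}Y(q,0).
\end{equation}

\medskip
We record four consequences of (\ref{ric}).
\begin{itemize}
\item $Y$ and $\mathcal J$ are polynomials in $\ep$ of degree at most $n$. The coefficient of $\ep^j$ is an expression in $a,\bar a,\nabla S$ with exactly $j$ derivatives.
\item For $S=0$ and $a=q$, the linear parts of $\res k^jB$ and $\res k^jA$ are $(\ep\partial)^jq$ and $(-\ep\partial)^j\bar q$. The other terms have degree between $3$ and $j+1$ and contain at most $j-2$ derivatives.
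\item $Y(ae^{iS/\ep},0)=e^{iS/\ep}Y(a,S)$.
\item $\ep\partial(\gamma B)=\bar aB-aA$, and therefore
\begin{equation}\label{cons}
\re(\bar aY)=\ep\re\partial\mathcal J .
\end{equation}
\end{itemize}

The next fact is classical (compare \cite{K00,YL}). We include a proof for our normalization of $\partial\db^{-1}$.

\head{Proposition 1.} \emph{The vector fields $X_h$ on $H^\infty$ are Hamiltonian and commute.}

\pf Take $S=0$, $a=q$ and $I(k)=\int q\gamma$. Vary the equation for $\gamma$, multiply by $B$ and integrate. This gives $\delta I=\int(A\,\delta q+B\,\delta\bar q)$. Thus $\ep X_h=2i\,\delta(\im\res hI)/\delta\bar q$. It remains to show that $I(k)$ Poisson commutes with $I(k')$ and with $\overline{I(k')}$.

Define $\psi_1$ locally by $\ep\,d\log\psi_1=p\,dz+q\gamma\,d\bar z$, and put $\psi_2=\gamma\psi_1$, $\phi_1=m/\psi_1$, $\phi_2=B/\psi_1$. Then $A=\psi_2\phi_1$, $B=\psi_1\phi_2$ and
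\[
\ep\db\psi_1=q\psi_2,\quad \ep\partial\psi_2=\bar q\psi_1,\quad \ep\db\phi_1=-\bar q\phi_2,\quad \ep\partial\phi_2=-q\phi_1 .
\]
Let primes refer to $k'$. The forms $\theta=\psi_1\phi_1'dz-\psi_2\phi_2'd\bar z$ and $\theta'=\psi_1'\phi_1dz-\psi_2'\phi_2d\bar z$ are closed, and $\theta\wedge\theta'=(AB'-BA')\,dz\wedge d\bar z$.

The coefficients of $\theta$ are $\psi_1/\psi_1'$ times series in $1/k$, with coefficients that are Laurent series in $1/k'$. On such functions $\partial$ is invertible, because $\ep\partial\log(\psi_1/\psi_1')=k+O(1)$. So $\theta=d\Omega$ with $\Omega$ of the same type, and $\theta\wedge\theta'=d(\Omega\theta')$. The coefficients of $\Omega\theta'$ are constants plus expressions. A divergence of an $L^2$ field that belongs to $L^1$ has integral zero in two dimensions. Hence $\int(AB'-BA')=0$. For $\overline{I(k')}$, repeat the argument with the solutions $(\bar\psi_2',\bar\psi_1')$ and $(\bar\phi_2',\bar\phi_1')$. \qed

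\head{Proposition 2.} \emph{There is a real expression $\Theta$ with the following property. Put $\Sigma=2\im F+\ep\Theta$. The vector field $V_h$ given by
\begin{equation}\label{lift}
a_t=\ep^{-1}(Y-i\Sigma a),\qquad S_t=\Sigma
\end{equation}
is a polynomial in $\ep$ of degree at most $n-1$ and reduces to (\ref{dflow}) at $\ep=0$. The map $(a,S)\mapsto ae^{iS/\ep}$ projects it to $X_h$.}

\pf At $\ep=0$ we have $p=\lambda$, $m=\lambda_k$, $\gamma=\bar a/\lambda$, $B=am/\lambda$ and $\mathcal J=\rho G$. Expanding $(p\pm\ep\partial)^{-1}$ to first order gives
\[
Y=2ia\im F+\ep\,(G\partial a+\bar G\db a+ca)+O(\ep^2)
\]
with an expression $c$. By (\ref{cons}), $\rho\re c=\rho\re\partial G$, and we cancel $\rho$. Take $\Theta=\im c$. The last assertion is the gauge covariance of $Y$. \qed

\section{The Cauchy problem}
Let $U=(a,S)$ and $\mathcal X^s=H^s\times H^{s+1}$, and write (\ref{dflow}) as $U_t=\mathcal F(U)$. On $\mathcal X^0$ we use the Hilbert norm
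\[
\|U\|_0^2=4\|a\|^2+\|\partial S\|^2+\|S\|^2 ,
\]
which does not depend on $h$.

\head{Theorem 1.} \emph{Let $s\ge3$ be an integer. For every $U_{\rm in}\in\mathcal X^s$, the system (\ref{dflow}) has a unique maximal solution $U\in C([0,T^*);\mathcal X^s)$, and it depends continuously on $U_{\rm in}$. The time $T^*$ is independent of $s$ and is bounded below in terms of $h$ and $\|U_{\rm in}\|_{\mathcal X^3}$. If $T^*<\infty$, then $\|U(t)\|_{\mathcal X^3}\to\infty$ as $t\to T^*$. On $H^\infty$ data with real amplitude, the local flows of any two polynomials commute.}

\pf The main point is the estimate
\begin{equation}\label{sym}
|\re\langle\mathcal F'(U)\dot U,\dot U\rangle_0|\le C(\|U\|_{\mathcal X^3})\,\|\dot U\|_0^2 .
\end{equation}

The linearizations of $F$ and $G$ are sums of words in $\Pi$ and in multiplications by constants or $H^3$ functions, applied to $\dot\rho=2\re(\bar a\dot a)$ and $\partial\dot S$. We have $|\varpi(\xi)-\varpi(\xi')|(|\xi|+|\xi'|)\le C|\xi-\xi'|$ and $\|\,|\xi|\hat f\|_{L^1}\le C\|f\|_{H^3}$. By Young's inequality, $[\Pi,f]$ therefore maps $L^2$ to $H^1$. In the same way, the commutator of $f$ with a homogeneous multiplier of degree one is bounded on $L^2$. So, up to terms harmless for (\ref{sym}), we may compute with symbols as if all factors commuted.

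Put
\[
\Delta_\pm=\lambda\pm\frac{\varpi\rho}{\lambda},\qquad \mu_j=\res\frac{h_k}{\lambda^j\Delta_+},\qquad \kappa_0=\im(\mu_1\varpi).
\]
The $\mu_j$ are polynomials in $\varpi$. Equation (\ref{lam}) gives $\Delta_+\dot\lambda=\varpi\dot\rho-i\lambda\omega\dot S$. Integration by parts in $k$ gives $F=-\res h_k\log(\lambda/k)$ and $G=\res h_k/\lambda$. Hence
\begin{equation}\label{FG}
\dot F\equiv-\mu_1\varpi\dot\rho+i\mu_0\omega\dot S,\qquad \dot G\equiv-\mu_2\varpi\dot\rho+i\mu_1\omega\dot S .
\end{equation}
The same coefficient $\mu_1$ appears in both formulas. Using (\ref{om}), we find, modulo terms bounded on $\mathcal X^0$,
\begin{equation}\label{lin0}
\begin{aligned}
\dot a_t&\equiv2i\im(G\omega)\,\dot a-ia\im(\mu_2\varpi\omega)\,\dot\rho+a\,\kappa_0|\omega|^2\dot S,\\
\dot S_t&\equiv2i\im(\mu_0\omega)\,\dot S-2\kappa_0\dot\rho .
\end{aligned}
\end{equation}
Now differentiate $\|\dot U\|_0^2$. The first two terms of $\dot a_t$ and the first term of $\dot S_t$ give quadratic forms in $\dot a$, $\dot\rho$ and $\partial\dot S$, respectively, with imaginary symbols of degree one. These forms are bounded. The other two terms give $4\langle\kappa_0|\omega|^2\dot S,\dot\rho\rangle$ and $-4\langle\kappa_0|\omega|^2\dot\rho,\dot S\rangle$, which cancel up to a bounded form. This proves (\ref{sym}).

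Let $D$ be a derivative of order between $1$ and $s$. It commutes with $\Pi$, and Moser's inequality gives
\[
\|D(fg)-fDg-gDf\|_{H^1}\le C\big(\|f\|_{H^3}\|g\|_{H^s}+\|g\|_{H^3}\|f\|_{H^s}\big).
\]
Induction on the construction of $F$ and $G$ then yields
\[
\|D\mathcal F(U)-\mathcal F'(U)DU\|_0\le C(\|U\|_{\mathcal X^3})\|U\|_{\mathcal X^s}.
\]
Since also $\mathcal F(0)=0$, the estimate (\ref{sym}) gives
\begin{equation}\label{tame}
\frac d{dt}\|U\|_{\mathcal X^s}^2\le C(\|U\|_{\mathcal X^3})\|U\|_{\mathcal X^s}^2,\qquad \frac d{dt}\|U-\tilde U\|_0^2\le C\|U-\tilde U\|_0^2 .
\end{equation}
Here the $\mathcal X^s$ norm is built from $\|\cdot\|_0$. In the second inequality $\tilde U$ is another solution, and we have averaged (\ref{sym}) over the segment from $U$ to $\tilde U$.

The norm $\|\cdot\|_0$ is translation invariant, so the first inequality also holds for the ordinary differential equations $U_t=P\mathcal F(PU)$, where $P$ is a frequency cutoff. Existence, uniqueness and the continuation criterion now follow exactly as for symmetric hyperbolic systems \cite[Chapter 2]{M}. Continuity in time and in the data follows by the Bona-Smith argument \cite{BS}. The same estimates solve the inhomogeneous linearized equation along an $H^\infty$ solution, in $H^\infty$ and on the whole interval of existence.

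Finally let $Z=[V_h,V_{\tilde h}]=\sum\ep^jZ^j$. By Proposition 1 it projects to zero, that is, $\ep Z(a)+iaZ(S)=0$. Hence $Z^0(S)=0$ and $Z^0(a)=-iaZ^1(S)$. If $a$ is real, then $Z^0(a)$ is real, because (\ref{dflow}) preserves real amplitudes. Since $Z^1(S)$ is real too, $Z^0=0$. Thus the derivative of the $h$-flow along the $\tilde h$-field, and the $\tilde h$-field itself, solve the same linearized equation with the same data. They coincide, so the flows commute. \qed

\head{Remark 2:} Since $G-\rho\varpi\mu_2=\mu_0$, the symbol of the system for $(\dot\rho,\dot S)$ has the eigenvalues
\[
2i\im(\mu_0\omega)\pm2i\sqrt\rho\,|\omega|\,\kappa_0 .
\]
In the focusing real form $\rho$ is negative, and hyperbolicity fails wherever $\kappa_0\neq0$.

\section{The semiclassical limit}

\head{Theorem 2.} \emph{Let $(a_{\rm in},S_{\rm in})\in H^\infty\times H^\infty$, let $(a,S)$ be the solution given by Theorem 1, and let $T<T^*$. For all small $\ep>0$, the flow (\ref{flow}) has a unique solution $q^\ep\in C([0,T];H^\infty)$ with $q^\ep(0)=a_{\rm in}e^{iS_{\rm in}/\ep}$. There are functions $q_j\in C([0,T];H^\infty)$, independent of $\ep$ and with $|q_0|=|a|$, such that for all $s$ and $K$
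\begin{equation}\label{wkb}
\sup_{0\le t\le T}\Big\|q^\ep e^{-iS/\ep}-\sum_{j<K}\ep^jq_j\Big\|_{H^s}=O(\ep^K),\qquad\ep\to0 .
\end{equation}
In particular, $|q^\ep|^2$, $\ep\im(\bar q^\ep\nabla q^\ep)$ and each coefficient of the conserved density $q^\ep\gamma$ converge in $C([0,T];H^s)$, at the rate $O(\ep)$, to $\rho$, $\rho\nabla S$ and the corresponding coefficient of $\rho/\lambda$.}

\medskip
The proof rests on an estimate for the linearized flow. Until the end of Proposition 3, $(a,S)$ is an arbitrary $H^\infty$ pair and $q=ae^{iS/\ep}$. Constants are independent of $\ep\le1$. They depend on $h$ and on $\|(a,S)\|_{H^{s_0}}$, where the integer $s_0\ge n+2$ depends only on $n$.

For a perturbation $y$ of $q$ put
\[
b=e^{-iS/\ep}y,\qquad \mathbf b=(b,\bar b)^T,\qquad w=\ep b,\qquad r=\bar ab+a\bar b .
\]
A time derivative means the derivative when $(a,S)$ has velocity $V_h$ and $y$ has velocity $X_h'(q)y$. No solution is needed to define it. Let a prime on $Y$ or $\mathcal J$ denote the linearization in $a$ at fixed $S$. Then (\ref{lift}) and (\ref{cons}) give
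\begin{equation}\label{beq}
\ep b_t=Y'b-i\Sigma b,\qquad r_t=2\re\partial(\mathcal J'b).
\end{equation}
We write the first equation as $\ep\mathbf b_t=\mathcal L_h\mathbf b$. Since $X_h$ is Hamiltonian, $\sigma_3\mathcal L_h$ is skew-adjoint, where $\sigma_3=\mathrm{diag}(1,-1)$.

The \emph{frozen symbol} of a linearization is obtained by keeping the terms in which all the derivatives $\ep\partial,\ep\db$ fall on the perturbation, and replacing the operators acting on it by their symbols. We put $\zeta=\ep\omega$. In frozen symbols, $\bar b$ is replaced by an independent variable $b^*$, and $r=\bar ab+ab^*$.

\head{Lemma 1.} \emph{Put
\[
\alpha=\res\frac{h\lambda_k\Delta_-}{\lambda(\Delta_+^2-\zeta^2)},\quad \beta=\res\frac{h\lambda_k}{\lambda(\Delta_+^2-\zeta^2)},\quad \tau=2\im(\alpha\omega),\quad\kappa=2\im(\beta\varpi).
\]
The frozen symbol of $\mathcal J'b$ is $\alpha r+\beta\zeta(\bar ab-ab^*)$. The frozen symbol of $\mathcal L_h$ is
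\begin{equation}\label{ell}
\ell_h=i\ep\tau\,\mathrm{Id}-i\kappa\mathsf M,\qquad \mathsf M=\begin{pmatrix}|\zeta|^2+2\rho&2a^2\\-2\bar a^2&-|\zeta|^2-2\rho\end{pmatrix}.
\end{equation}}

\pf The frozen linearization of (\ref{ric}) is
\begin{gather*}
(\Delta_++\zeta)\dot\gamma=b^*-\varpi\gamma^2b,\qquad(\Delta_+-\zeta)\dot B=mb-\varpi B(2a\dot\gamma+\gamma b),\\
\dot A=m\dot\gamma-\varpi\gamma(\gamma\dot B+B\dot\gamma),
\end{gather*}
with $m=\lambda_k$, $\gamma=\bar a/\lambda$ and $B=am/\lambda$. With the abbreviation $\delta=m/\big(\lambda(\Delta_+^2-\zeta^2)\big)$, its solution is
\begin{align*}
\dot B&=mb/\lambda+\delta\big((\zeta^2+\zeta\Delta_-)b-2\varpi ar\big),\\
\gamma\dot B+B\dot\gamma&=\delta\big(\Delta_-r+\zeta(\bar ab-ab^*)\big),\\
\dot A&=mb^*/\lambda+\delta\big((\zeta^2-\zeta\Delta_-)b^*-2\varpi\bar ar\big).
\end{align*}
Multiply by $h$ and take residues. The second line gives the first claim. The symbols $\alpha,\beta$ are polynomials in $\zeta^2$ and $\varpi$, so they are even in $\xi$. By (\ref{om}), the frozen symbol of $Y'b$ is
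\[
2i(\im F)b+i\ep\tau b-i\kappa(|\zeta|^2b+2ar).
\]
The first term is cancelled by $-i\Sigma b$. Since $\tau$ is odd and $\kappa$ is even, (\ref{ell}) follows. \qed

\medskip
Let $\Gamma^{d,l}$ be the class of symbols with $|\nabla_x^i\nabla_\xi^j\sigma|\le C_{ij}\langle\xi\rangle^{d-j}\langle\ep\xi\rangle^l$. Let $\Psi^{d,l}$ consist of the corresponding operators plus operators that are smoothing in the Sobolev scale, uniformly in $\ep$. The latter absorb the part $|\xi|\le1$ of $\Pi$. We use the standard calculus \cite[Chapter 18]{H}. Operators in $\Psi^{0,0}$ are uniformly bounded on $L^2$. Products and adjoints are given by products and conjugates of symbols, up to an error whose first index is lower by one. Each bound involves finitely many seminorms. Put $\Lambda=\langle D\rangle$, $W=\langle\ep D\rangle^{-n-1}$ and
\[
\|b\|_*^2=\|r\|^2+\|\Lambda\langle\ep D\rangle^{-1}w\|^2,\qquad E=\|Wr\|^2+\|W\partial w\|^2+\|Ww\|^2 .
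\]
Note that $\ep\|b\|\le\|b\|_*\le C\|b\|$. The form $E$ controls the frequencies $|\xi|\lesssim1/\ep$.

\head{Lemma 2.} $|E_t|\le C\|b\|_*^2$.

\pf Write $Y=2ia\im F+\ep Y_+$ and $\mathcal J=\rho G+\ep\mathcal J_+$. The functions $F,G$ depend on $a$ only through $\rho$. Hence
\[
w_t=2ia\im(F_\rho r)+Y_+'w-i\Theta w,\qquad\mathcal J'b=(\rho G)_\rho r+\mathcal J_+'w .
\]
Let $\alpha_0,\beta_0$ be the values of $\alpha,\beta$ at $\zeta=0$. Integration by parts in $k$ gives $\alpha_0=\mu_0$ and $2\beta_0=\mu_1$. By (\ref{FG}), $F_\rho$ and $(\rho G)_\rho$ have the symbols $-2\beta_0\varpi$ and $\alpha_0$, modulo $\Psi^{-1,0}$.

The coefficient of $\ep^j$ in $Y$ or $\mathcal J$ has $j$ derivatives, so $Y_+',\mathcal J_+'\in\Psi^{1,n}$. Modulo $\Psi^{0,n}$, their symbols are $\ep^{-1}$ times the difference between the frozen symbols of $Y',\mathcal J'$ and their values at $\zeta=0$. By Lemma 1, the parts containing $\ep^{-1}(\alpha-\alpha_0)$ in $\mathcal J_+'$ and $\ep^{-1}(\kappa-\kappa_0)\,a$ in $Y_+'$ act on the combination $\bar aw+a\bar w$. These symbols lie in $\Gamma^{1,n}$, and the combination equals $\ep r$, so we may transfer them to $r$. With (\ref{beq}) and (\ref{om}) we obtain
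\begin{align*}
r_t&=\Op(i\tau)r+2\Op(\kappa|\omega|^2)\im(\bar aw)+\Psi^{0,n}r+\Psi^{1,n}(w,\bar w),\\
w_t&=\Op(i\tau-i\ep\kappa|\omega|^2)w-2ia\Op(\kappa)r+\Psi^{-1,n}r+\Psi^{0,n}(w,\bar w).
\end{align*}

Insert this in $E_t$. The diagonal terms have imaginary symbols in $\Gamma^{1,n}$, so their leading contributions vanish. Let $R$ be the operator with the real even symbol $\langle\ep\xi\rangle^{-2n-2}\kappa|\omega|^2$. The off-diagonal terms give $4\langle R\im(\bar aw),r\rangle$ and $-4\langle Rr,\im(\bar aw)\rangle$, which cancel to leading order. What remains is a quadratic form in $(r,\Lambda w,\Lambda\bar w)$ with coefficients in $\Psi^{0,-n-2}$. It is bounded by $C\|b\|_*^2$. \qed

\medskip
The derivatives lost in Lemma 2 must be recovered at high frequency. Put $\eta=\ep\xi$, so that $\zeta=\omega(\eta)$. Consider formal series $\sum_{j\ge0}\ep^j\sigma_j(x,\eta)$ of $2\times2$ matrix symbols on $\eta\ne0$, with the semiclassical composition
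\[
\sigma\#\sigma'=\sum_\iota\frac{(-i\ep)^{|\iota|}}{\iota!}\,\partial_\eta^\iota\sigma\;\partial_x^\iota\sigma' .
\]
The entries are polynomials in expressions in $(a,\bar a,\nabla S)$ and in $\eta$, $|\eta|^{-1}$, $(|\zeta|^2+4\rho)^{-1/2}$. So vector fields in $(a,S)$ act on them. We say that a series has order $l$ if each $\sigma_j$ is a symbol of order $l-j$ at $\eta=\infty$.

The full symbol of $\mathcal L_h$ is a series of order $n$ with leading term $\ell_h$. The map
\[
\mathcal D_h\sigma=\ep V_h(\sigma)-[\mathcal L_h,\sigma]_\#
\]
is a derivation. It raises the order by at most $n$, since $V_h$ has degree at most $n-1$ in $\ep$. Finally, $\mathsf M^2=\mathsf e^2\,\mathrm{Id}$ with $\mathsf e=|\zeta|\sqrt{|\zeta|^2+4\rho}$, and we put $J_0=\mathsf M/\mathsf e$.

\head{Lemma 3.} \emph{There is a series $J=\sum\ep^jJ_j$ of order $0$ such that $J\#J=\mathrm{Id}$ and $\mathcal D_hJ=0$ for every $h$.}

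\pf Form the complex combination $V_*=\frac12(V_{k^2}-iV_{ik^2})$, and similarly $\mathcal L_*$ and $\mathcal D_*$. For $h=ck^2$ we have $\beta=c$. So, by (\ref{ell}), the leading symbol of $\mathcal L_*$ is a scalar minus $\varpi\mathsf eJ_0$. In particular, the leading part of $\mathcal D_*$ is $\varpi\mathsf e[J_0,\cdot\,]$.

We first solve $J\#J=\mathrm{Id}$ and $\mathcal D_*J=0$. Suppose that $J^{(j)}=\sum_{i\le j}\ep^iJ_i$ satisfies
\[
J^{(j)}\#J^{(j)}=\mathrm{Id}+\ep^{j+1}P+\cdots,\qquad\mathcal D_*J^{(j)}=\ep^{j+1}R+\cdots .
\]
This holds for $j=0$. Since $J^{(j)}$ commutes with its square, $P$ commutes with $J_0$. Applying $\mathcal D_*$ to the first relation gives $RJ_0+J_0R=\varpi\mathsf e[J_0,P]=0$. Hence
\[
J_{j+1}=-\frac12J_0\Big(P+\frac R{\varpi\mathsf e}\Big)
\]
removes both errors. The symbols $P$ and $R$ have orders $-j-1$ and $1-j$, so $J_{j+1}$ has order $-j-1$.

Now fix $h$. If a field $V$ in $(a,S)$ projects to a field $X$ in $q$, define $\mathcal L_V$ by
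\[
\ep V-\mathcal L_V=\ep\,e^{-i\sigma_3S/\ep}\big(V-X'(q)\big)e^{i\sigma_3S/\ep},
\]
and put $\mathcal D_V=\ep V-[\mathcal L_V,\cdot\,]_\#$. For $V=V_h$ this is $\mathcal D_h$. The operator $V-X'(q)$ is the Lie derivative along $V$, so $[\mathcal D_V,\mathcal D_{\tilde V}]=\ep\mathcal D_{[V,\tilde V]}$.

Let $Z_0=V_h$ and $Z_{i+1}=[V_*,Z_i]$. These fields are polynomials in $\ep$. For $i\ge1$ they project to zero, by Proposition 1, so that $\mathcal L_{Z_i}=-i\sigma_3Z_i(S)$. Thus no negative powers of $\ep$ occur in $K_i=\mathcal D_{Z_i}J$, and
\[
\mathcal D_*K_i=\ep K_{i+1},\qquad K_i\#J+J\#K_i=0 .
\]
Suppose that all the $K_i$ are $O(\ep^j)$. The coefficient of $\ep^j$ in $K_i$ commutes with $J_0$ by the first relation and anticommutes with it by the second. So it vanishes. By induction on $j$, all the $K_i$ are zero, and in particular $K_0=\mathcal D_hJ=0$. \qed

\head{Proposition 3.} \emph{For small $\ep$ there is a real quadratic form $Q(y)$, depending on $(a,S,\ep)$, with the following properties.
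\begin{enumerate}
\item[(i)] $C^{-1}\ep^2\|y\|^2\le Q(y)\le C\|y\|^2$.
\item[(ii)] $|Q(y)_t|\le CQ(y)$.
\item[(iii)] At fixed $y$, the derivative of $Q(y)$ in a direction $(\dot a,\dot S)$ is at most $C\ep^{-1}\|(\dot a,\dot S)\|_{H^{s_0}}\|y\|^2$.
\item[(iv)] With constants depending on $\ep$, the associated bilinear form satisfies
\[
Q(\Lambda^{2n}y,y)\ge c_\ep\|y\|_{H^n}^2-C_\ep\|y\|^2,\qquad|Q(g,y)|\le C_\ep\|g\|_{H^{-n}}\|y\|_{H^n}.
\]
\end{enumerate}}

\pf Let $0\le\chi(\eta)\le1$ be smooth and radial, equal to $0$ for $|\eta|\le1$ and to $1$ for $|\eta|\ge2$. Put $\chi_1(\eta)=\chi(4\eta)$ and
\begin{gather*}
\mathsf J=\chi_1J^{(n)}+(1-\chi_1)\sigma_3,\qquad\mathsf T=\chi(\ep D)\Op(\mathsf J)\chi(\ep D),\\
Q=E+\re\langle\sigma_3\mathsf T\mathbf b,\mathbf b\rangle .
\end{gather*}

The Hermitian matrix $\sigma_3J_0$ has the eigenvalues $|\zeta|^2/\mathsf e$ and $(|\zeta|^2+4\rho)/\mathsf e$. So the leading part of $\sigma_3\mathsf J$ is bounded and uniformly positive definite. By the semiclassical G\aa rding inequality \cite[Chapter 4]{Z}, the second term of $Q$ is comparable to $\|\chi(\ep D)b\|^2$ for small $\ep$. Moreover $\|\chi(\ep D)r\|\le C\|\chi(\ep D)b\|+C\ep\|b\|$. Hence $Q$ is comparable to $\|b\|_*^2$, which gives (i).

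Since $\sigma_3\mathcal L_h$ is skew-adjoint,
\[
\langle\sigma_3\mathsf T\mathbf b,\mathbf b\rangle_t=\big\langle\sigma_3\big(V_h\mathsf T-\ep^{-1}[\mathcal L_h,\mathsf T]\big)\mathbf b,\mathbf b\big\rangle .
\]
The symbol of the operator in parentheses has the expansion $\ep^{-1}\mathcal D_h(\chi\#J^{(n)}\#\chi)$, supported in $|\eta|\ge1$. By Lemma 3, $\mathcal D_hJ^{(n)}$ is a series of order $n$ starting with $\ep^{n+1}$. Also $\mathcal D_h\chi$ is $O(\ep)$ and is supported in $1\le|\eta|\le2$. So the expansion has no negative power of $\ep$, and all its terms have order at most $0$.

Truncating it far enough leaves a remainder which is $O(\ep^2)$ on $L^2$. The smoothing part of $\mathcal L_h$ also contributes $O(\ep^2)$, because it stands next to a factor $\chi(\ep D)$. The derivative is therefore at most $C\|\chi_1(\ep D)b\|^2+C\ep^2\|b\|^2\le C\|b\|_*^2$. Together with Lemma 2 this gives (ii).

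In (iii), the only unbounded factor is the $\ep^{-1}$ that comes from differentiating $e^{-iS/\ep}$. For fixed $\ep$, the form $Q$ is given by a pseudodifferential operator of order $0$. Commuting $\Lambda^n$ through it and using (i) and interpolation gives (iv). \qed

\bigskip\noindent\emph{Proof of Theorem 2.}

\emph{Step 1: approximate solutions.} Insert $(a^N,S^N)=\sum_{j=0}^N\ep^j(a_j,S_j)$ in (\ref{lift}). Here $N\ge3$, $(a_0,S_0)=(a,S)$, and the other terms have zero initial data. By Proposition 2, each $(a_j,S_j)$ must solve the linearization of (\ref{dflow}) with a source determined by the previous terms. By Section 3, these equations have solutions in $C([0,T];H^\infty)$. Then (\ref{lift}) holds up to $O(\ep^{N+1})$ in every $H^s$, and $q^N=a^Ne^{iS^N/\ep}$ satisfies
\[
\|q^N_t-X_h(q^N)\|\le C\ep^N,\qquad\|q^N\|_{H^s}\le C\ep^{-s}.
\]
From now on constants may depend on $N$, but the exponents called $d$ and $d_M$ do not.

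\emph{Step 2: regularization.} For $\nu>0$ consider
\begin{equation}\label{reg}
q_t=X_h(q)-\nu\Lambda^{2n}q,\qquad q(0)=a_{\rm in}e^{iS_{\rm in}/\ep}.
\end{equation}
Put $s_1=s_0+2n$. Since $X_h$ has order $n$, the equation is semilinear parabolic. It has an $H^\infty$ solution, which continues as long as its $H^{s_1}$ norm is bounded. Let $[0,T_1]\subset[0,T]$ be the maximal interval on which
\begin{equation}\label{boot}
\|q-q^N\|_{H^{s_1}}\le\ep^{s_1+4}.
\end{equation}
In each estimate below, $\nu$ is taken small in terms of $\ep$.

On $[0,T_1]$, the function $\tilde a=qe^{-iS^N/\ep}$ differs from $a^N$ by $O(\ep^4)$ in $H^{s_1}$. So the pair $(\tilde a,S^N)$ is bounded in $H^{s_0}$, and its velocity differs from $V_h(\tilde a,S^N)$ by $O(\ep^3)$ in $H^{s_0}$. Let $Q$ be the form attached to this pair. By Proposition 3, every smooth solution of
\[
y_t=X_h'(q)y-\nu\Lambda^{2n}y+f+\nu g
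\]
satisfies
\begin{equation}\label{key}
\frac d{dt}Q(y)\le CQ(y)+C\|f\|^2-c_\ep\nu\|y\|_{H^n}^2+C_\ep\nu\|g\|_{H^{-n}}^2 .
\end{equation}

\emph{Step 3: polynomial bounds.} We claim that for every $M$ there is $d_M\ge M$ with
\begin{equation}\label{poly}
\|q\|_{H^M}\le C_M\ep^{-d_M}\quad\text{on }[0,T_1].
\end{equation}
For $M\le s_1$ this follows from (\ref{boot}). Let $M>s_1$ and assume it for $M-1$. We use the higher flows as test perturbations. Put
\[
y_1=\ep X_{k^M}(q),\qquad y_2=\ep X_{ik^M}(q),
\]
and let $\mathcal N_1,\mathcal N_2$ be their nonlinear parts. Then
\begin{equation}\label{top}
y_1-iy_2=2(\ep\partial)^Mq+\mathcal N_1-i\mathcal N_2 .
\end{equation}
By Proposition 1, $y_j$ satisfies the equation of Step 2 with $f=0$ and
\[
g=g_j=\Lambda^{2n}\mathcal N_j(q)-\mathcal N_j'(q)\Lambda^{2n}q .
\]

Consider a monomial expression of degree $e\ge2$ in $q,\bar q$. Suppose that one factor carries at most $M-2+l$ derivatives and the others at most $M-2$. By H\"older's inequality, the embedding $H^1\subset L^{2e}$ and the $L^p$ bound for $\Pi$, its $L^2$ norm is at most $C\|q\|_{H^{M-1}}^{e-1}\|q\|_{H^{M-1+l}}$. Since $\mathcal N_j$ has at most $M-2$ derivatives and $M>2n$, we get
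\[
\|\mathcal N_j\|\le C(1+\|q\|_{H^{M-1}})^{M+1},\qquad\|\mathcal N_j\|_{H^n}+\|g_j\|_{H^{-n}}\le C_\ep\|q\|_{H^{M+n-1}}.
\]
For the term $\mathcal N_j'(q)\Lambda^{2n}q$, one first uses the Leibniz rule to move up to $n$ derivatives off the factor $\Lambda^{2n}q$. The result is a sum of derivatives of order at most $n$ of monomials of the above type, with $l=n$.

By (\ref{top}) and interpolation, for every $\delta>0$,
\[
\|q\|_{H^{M+n-1}}\le\delta\big(\|y_1\|_{H^n}+\|y_2\|_{H^n}\big)+C_{\ep,\delta}.
\]
So the dissipation in (\ref{key}) absorbs the $g_j$, and $Q(y_1)+Q(y_2)$ has derivative at most $C\big(Q(y_1)+Q(y_2)\big)+C_\ep\nu$. At $t=0$ the $y_j$ are $O(1)$ in $L^2$. Hence $\|y_j\|\le C/\ep$ on $[0,T_1]$. Since $\partial^M$ is elliptic, (\ref{top}) gives (\ref{poly}).

\emph{Step 4: the error.} The difference $y=q-q^N$ vanishes at $t=0$. It satisfies the equation of Step 2 with $g=0$ and
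\[
f=\big[X_h(q)-X_h(q^N)-X_h'(q)y\big]-\big[q^N_t-X_h(q^N)\big]-\nu\Lambda^{2n}q^N .
\]
By (\ref{poly}), the first bracket is bounded in $L^2$ by a power of $1/\ep$ times $\|y\|_{H^n}^2$. Moreover $\|y\|_{H^n}^2\le\|y\|^{3/2}\|y\|_{H^{4n}}^{1/2}$. Thus, for some $d$,
\[
\frac d{dt}Q(y)\le CQ(y)+C\ep^{2N}+C\ep^{-d}Q(y)^{3/2}.
\]
If $N>d$ and $\ep$ is small, this gives $Q(y)\le C\ep^{2N}$, hence $\|y\|\le C\ep^{N-1}$. Interpolating with (\ref{poly}), we obtain
\begin{equation}\label{err}
\|q-q^N\|_{H^s}\le C\ep^{(N-1-d_{2s})/2}.
\end{equation}
For large $N$ and small $\ep$ this improves (\ref{boot}) strictly. Therefore $T_1=T$.

\emph{Step 5: conclusion.} Fix $\ep$ and let $\nu\to0$. By (\ref{poly}) and (\ref{reg}), the solutions and their time derivatives are bounded in every $H^M$. A subsequence converges weakly in every $H^M$, uniformly in time. By Rellich's theorem, products, and hence all expressions, pass to the limit. The limit $q^\ep$ solves (\ref{flow}) and satisfies (\ref{boot}) and (\ref{err}).

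If $\tilde q$ is another $H^\infty$ solution with the same data, apply (\ref{key}) with $\nu=0$ to $y=q^\ep-\tilde q$. As in Step 4, $\|f\|\le C_\ep\|y\|^{3/2}$, so $y=0$. In particular $q^\ep$ does not depend on $N$, and (\ref{err}) holds for every large $N$ as $\ep\to0$.

Multiplication by $e^{-iS/\ep}$ costs a factor $\ep^{-s}$ in $H^s$. The function $q^Ne^{-iS/\ep}=a^Ne^{i(S^N-S)/\ep}$ is smooth in $\ep\in[0,1]$, and its Taylor coefficients $q_j$ with $j<N$ do not depend on $N$. Taking $N$ large gives (\ref{wkb}), with $q_0=ae^{iS_1}$. The last assertion follows because $q^\ep\gamma$ is gauge invariant. It may thus be computed from (\ref{ric}) with the pair $(q^\ep e^{-iS/\ep},S)$. \qed

\bigskip
We end with the first two cases of the theorems.

\head{Example 1:} For $h=ik^2$ we have $F=-i\big((\partial S)^2+2\Pi\rho\big)$ and $G=-2\partial S$. The flows (\ref{flow}) and (\ref{dflow}) are (\ref{DS}) and (\ref{dDS}). So (\ref{dDS}) is locally well-posed, and it approximates (\ref{DS}) up to its breaking time, as was expected in \cite{AKMM}. For this equation the analyticity assumption of \cite{CG} is not needed.

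\head{Example 2:} For $h=k^3$ the DS flow is
\[
q_t=\ep^2(\partial^3+\db^3)q-3\partial q\,\Pi|q|^2-3\db q\,\bar\Pi|q|^2-3q\,\Pi(\bar q\partial q)-3q\,\bar\Pi(\bar q\db q).
\]
Its limit is
\begin{align*}
\rho_t&=-6\re\partial\big(\rho(\partial S)^2+\rho\,\Pi\rho\big),\\
S_t&=-2\re\big((\partial S)^3+3\partial S\,\Pi\rho+3\Pi(\rho\,\partial S)\big),
\end{align*}
which is the real form of the $t_{33}$ flow of \cite{Y2}. For real $a_{\rm in}$ and $S_{\rm in}=0$, Theorem 2 gives the small dispersion limit of the defocusing modified Novikov-Veselov equation. The limit is the dispersionless Veselov-Novikov equation $\rho_t=-6\re\partial(\rho\,\Pi\rho)$.

\head{Remark 3:} The defocusing sign enters through the positivity of $\|\cdot\|_0$, $E$ and $\sigma_3J_0$. The theorems make no statement about the focusing or DS-I real forms, or about times after $T^*$, when dispersive shocks are expected \cite{KR,AKMM}.

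\begin{thebibliography}{99}
\bibitem{DS} A. Davey and K. Stewartson, On three-dimensional packets of surface waves, Proc. R. Soc. Lond. A 338 (1974) 101--110.
\bibitem{K00} B. G. Konopelchenko, Weierstrass representations for surfaces in 4D spaces and their integrable deformations via DS hierarchy, Ann. Global Anal. Geom. 18 (2000) 61--74.
\bibitem{Tai} I. A. Taimanov, Surfaces in the four-space and the Davey-Stewartson equations, J. Geom. Phys. 56 (2006) 1235--1256.
\bibitem{YL} G. Yi and X. Liao, On the Davey-Stewartson hierarchy: construction by two scalar pseudo-differential operators and compatibility for infinite many flows, arXiv:2101.07062.
\bibitem{K07} B. G. Konopelchenko, Quasiclassical generalized Weierstrass representation and dispersionless DS equation, J. Phys. A 40 (2007) F995--F1004.
\bibitem{Y1} G. Yi, On the dispersionless Davey-Stewartson system: Hamiltonian vector fields Lax pair and relevant nonlinear Riemann-Hilbert problem for dDS-II system, arXiv:1809.04225.
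\bibitem{Y2} G. Yi, On the dispersionless Davey-Stewartson hierarchy: Zakharov-Shabat equations, twistor structure and Lax-Sato formalism, arXiv:1812.10220.
\bibitem{YHTX} G. Yi, R. Hu, K. Tian and Y. Xu, On the dispersionless Davey-Stewartson hierarchy: the tau function, the Riemann-Hilbert problem and the Hamilton-Jacobi theory, arXiv:2206.06589.
\bibitem{KR} C. Klein and K. Roidot, Numerical study of the semiclassical limit of the Davey-Stewartson II equations, Nonlinearity 27 (2014) 2177--2214.
\bibitem{AKMM} O. Assainova, C. Klein, K. D. T.-R. McLaughlin and P. D. Miller, A study of the direct spectral transform for the defocusing Davey-Stewartson II equation in the semiclassical limit, Comm. Pure Appl. Math. 72 (2019), arXiv:1710.03429.
\bibitem{CG} R. Carles and C. Gallo, WKB analysis of non-elliptic nonlinear Schr\"odinger equations, arXiv:1811.07597.
\bibitem{JLM} S. Jin, C. D. Levermore and D. W. McLaughlin, The semiclassical limit of the defocusing NLS hierarchy, Comm. Pure Appl. Math. 52 (1999) 613--654.
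\bibitem{W} R. Wegner, Long-wave KdV hierarchy approximation of the NLS hierarchy with nonzero boundary conditions, arXiv:2606.10687.
\bibitem{G} E. Grenier, Semiclassical limit of the nonlinear Schr\"odinger equation in small time, Proc. Amer. Math. Soc. 126 (1998) 523--530.
\bibitem{CR} D. Chiron and F. Rousset, Geometric optics and boundary layers for nonlinear Schr\"odinger equations, Comm. Math. Phys. 288 (2009) 503--546.
\bibitem{NS} G. Nenciu and V. Sordoni, Semiclassical limit for multistate Klein-Gordon systems: almost invariant subspaces, and scattering theory, J. Math. Phys. 45 (2004) 3676--3696.
\bibitem{M} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg-de Vries equation, Philos. Trans. R. Soc. Lond. A 278 (1975) 555--601.
\bibitem{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.
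\bibitem{Z} M. Zworski, Semiclassical Analysis, American Mathematical Society, 2012.
\end{thebibliography}
\end{document}
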